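\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHi}{\mathcal{H}^{\infty}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[1]{\left\langle{#1}\right\rangle}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{id}

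\begin{document}

\title[Orbifold spectral triples]{A reconstruction theorem for orbifold spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral triple of a Dirac-type operator on an orbifold can violate two of Connes's axioms for commutative spectral triples, orientability and projectivity. We show that it satisfies both in codimension two, in a purely algebraic sense, and that this characterises closed oriented Riemannian orbifolds among strongly regular commutative spectral triples of Dirac type. No group action, groupoid or curvature bound is assumed. As a consequence, we obtain a reconstruction theorem for almost-commutative spectral triples over orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

Spectral triples are meant to describe spaces more singular than manifolds, yet the classical theorems that recover a space from a spectral triple produce only manifolds. Connes's reconstruction theorem, conjectured in~\cite{Con96} and proved in~\cite{Con13} following work of Rennie and V\'arilly~\cite{RV06}, recovers a closed oriented manifold from a commutative spectral triple. \'Ca\'ci\'c~\cite{Ca} deduced from it a characterisation of Dirac-type operators, and of almost-commutative spectral triples, over such manifolds.

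The mildest singular spaces, orbifolds, already lie outside this picture. A Dirac-type operator on a closed orbifold defines a regular spectral triple satisfying the order one condition (see~\cite{Har} for a treatment by groupoids). However, Rennie and V\'arilly showed that the orientability axiom fails at the singular points~\cite{RV08}, and the module of smooth spinors need not be projective. One is thus led to ask which axioms do single out orbifolds.

In this paper we answer this question in the oriented case. Orientability says that the chirality operator $\chi$ is represented by a Hochschild cycle, and projectivity says that the identity of the module $\cHi$ of smooth vectors has finite rank. We ask instead for elements $f_1,\dots,f_m$ of the algebra $\cA$ such that:
\begin{itemize}
\item each $f_i\chi$ is represented by an antisymmetric Hochschild cycle;
\item each $f_i$ acts on $\cHi$ as an endomorphism of finite rank;
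\item $\cA$ and $\cHi$ have \emph{depth two} along $f_1,\dots,f_m$, which is the algebraic way of saying that the $f_i$ vanish together only in codimension two.
\end{itemize}
We prove that, under the remaining axioms, this holds if and only if the triple comes from a Dirac-type operator on a closed oriented Riemannian orbifold (Theorem~\ref{main}). The case $m=1$, $f_1=1$ is the theorem for manifolds. The almost-commutative version is Corollary~\ref{ac}.

Nothing is assumed about the geometry of the set where the $f_i$ vanish, so the finite isotropy groups have to be produced from the operator. We first construct a dense open manifold, on which the depth condition bounds the curvature and all its derivatives. This is far from enough, since every two-dimensional cone is flat off its vertex. We therefore compactify the frame bundle and show that the result is locally a finite branched cover of Euclidean space. Finally, we show that this cover has only one sheet, because band-limited spinors behave at small scales like entire functions.

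The use of flows of derivations and of automatic Sobolev estimates goes back to~\cite{Con13}, although Connes's theorem itself is global and is not used here. The idea of resolving singularities on the frame bundle is due to Fukaya~\cite{Fuk}, and Lemma~\ref{local} adapts an iteration of Carron's~\cite{Car}. For quotients of manifolds by singular Riemannian foliations, the link between bounded curvature and orbifolds was found by Lytchak and Thorbergsson~\cite{LT}; in our setting there is no ambient manifold.

\section{Definitions and results}

We give a concrete and an abstract definition of orbifold spectral triple, and then prove that they agree.

\subsection{Dirac-type operators on orbifolds}

All our orbifolds are effective and of dimension $p\ge1$. An oriented Riemannian orbifold is locally the quotient of a ball in $\bR^p$, with an invariant metric, by a finite subgroup of $SO(p)$. Its singular set therefore has codimension at least two. Bundles, sections and differential operators are given in these charts by their equivariant counterparts.

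A \emph{Dirac-type operator} on a Hermitian orbibundle $E$ is a first-order differential operator $D$ with $[D,a]^2=-g(da,da)$ for all smooth $a$. We write $c(da)=[D,a]$ for the resulting Clifford action~\cite{BGV}. Elliptic theory and the pseudodifferential calculus carry over to closed orbifolds by working in charts. In particular, a symmetric Dirac-type operator is essentially self-adjoint, has compact resolvent, and has smooth domain $C^\infty(X,E)$.

\begin{definition}
An \emph{orbifold spectral triple} of dimension $p$ is a triple $(C^\infty(X),L^2(X,E),D)$, where $X$ is a closed oriented Riemannian $p$-orbifold, $E$ is a Hermitian orbibundle of everywhere positive rank, and $D$ is a symmetric Dirac-type operator on $E$.
\end{definition}

\subsection{Abstract orbifold spectral triples}

For a spectral triple $(\cA,\cH,D)$, with $\cA$ a unital complex $\ast$-subalgebra of $B(\cH)$, put
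\[
\cHi=\bigcap_k\dom D^k,\qquad \norm{\xi}_k^2=\norm{\xi}^2+\|D^k\xi\|^2,\qquad \delta=[\abs{D},\cdot\,].
\]
As in~\cite{Con13,Ca}, the triple is \emph{strongly regular} if $\cA$, $[D,\cA]$ and $\End_{\cA}(\cHi)$ lie in $\bigcap_k\dom\delta^k$. For Hochschild chains we write $\pi_D(a_0\otimes\dots\otimes a_p)=a_0[D,a_1]\cdots[D,a_p]$.

\begin{definition}
Let $f_1,\dots,f_m$ lie in a commutative ring. A module $M$ has \emph{depth two} along $f_1,\dots,f_m$ if, whenever $\xi_1,\dots,\xi_m\in M$ satisfy $f_i\xi_j=f_j\xi_i$ for all $i,j$, there is a unique $\xi\in M$ with $\xi_i=f_i\xi$ for all $i$.
\end{definition}

This is automatic if the $f_i$ generate the unit ideal. A complex polynomial ring has depth two along polynomials whose common zero set has complex codimension at least two.

\begin{definition}\label{abstract}
Let $(\cA,\cH,D)$ be a strongly regular spectral triple with $\cA$ commutative, and let $X$ be the spectrum of the norm closure of $\cA$. We call it an \emph{abstract orbifold spectral triple} of dimension $p\geq1$ if the following hold.
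\begin{enumerate}
\item {\bf Order one and Dirac type}: $[[D,a],b]=0$ and $[D,a]^2\in\cA$ for all $a,b\in\cA$.
\item {\bf Finiteness}: The $\cA$-module $\cHi$ is finitely generated. It carries a positive $\cA$-valued sesquilinear form $(\cdot|\cdot)$ such that $\ip{\xi,\eta}=\int(\xi|\eta)\,d\mu$ for some finite positive measure $\mu$ on $X$.
\item {\bf Projectivity and orientability in codimension two}: There are self-adjoint $f_1,\dots,f_m\in\cA$, along which $\cA$ and $\cHi$ have depth two, such that:
\begin{enumerate}
\item for each $i$ there are finitely many $\xi_{ik},\eta_{ik}\in\cHi$ with $f_i\xi=\sum_k\xi_{ik}(\eta_{ik}|\xi)$ for all $\xi\in\cHi$;
\item there is a self-adjoint unitary $\chi$ on $\cH$, with $a\chi=\chi a$ and $[D,a]\chi=(-1)^{p+1}\chi[D,a]$ for all $a\in\cA$, such that $f_i\chi=\pi_D(c_i)$ for antisymmetric Hochschild cycles $c_i\in Z_p(\cA,\cA)$.
\end{enumerate}
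\end{enumerate}
\end{definition}

Every commutative spectral triple of Dirac type in the sense of~\cite{Ca} satisfies this definition with $m=1$ and $f_1=1$. We assume neither that the metric dimension is $p$ nor that $\mu$ comes from a Dixmier trace.

\begin{proposition}\label{easy}
Every orbifold spectral triple is an abstract orbifold spectral triple of the same dimension. Moreover, for every orbibundle $E'$ over $X$, the $C^\infty(X)$-linear endomorphisms of $C^\infty(X,E')$ are the smooth bundle endomorphisms.
\end{proposition}

\begin{proof}
Condition (1) is clear. Smooth equivariant maps are finitely generated over smooth invariant functions~\cite{Poe}, so (2) follows by a partition of unity.

Consider a chart with group $K\subset SO(p)$, over which $E$ is trivialised unitarily by a representation of $K$. Let $\mathfrak a$ be the ideal of those invariant polynomials $q$ with the following two properties:
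\begin{itemize}
\item $q\Id$ is a finite sum of operators $\xi(\eta|\cdot)$ with $\xi,\eta$ equivariant polynomials;
\item $q\,dx_1\wedge\dots\wedge dx_p$ is a finite sum of forms $a_0\,da_1\wedge\dots\wedge da_p$ with the $a_j$ invariant polynomials.
\end{itemize}
At a point $z\in\bC^p$ with trivial stabiliser, equivariant polynomials take arbitrary values and invariant polynomials have arbitrary differentials. So some sum $M=\sum\xi_k(\eta_k|\cdot)$ is invertible at $z$, and some Jacobian $J$ of invariants is non-zero at $z$. Multiplying $M$ by its adjugate shows that $J\det M\in\mathfrak a$. Hence the complex zero set of $\mathfrak a$ lies in the fixed subspaces of the non-trivial elements of $K$, which have codimension at least two.

The ideal $\mathfrak a$ is stable under conjugation, so it has real generators $q_1,\dots,q_l$, and the polynomial ring has depth two along them. The ring of smooth germs is flat over that of analytic germs~\cite[Chapter VI]{Mal}, hence over the polynomial ring. Smooth germs therefore have depth two along the $q_j$ as well.

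Take a finite partition of unity $(\theta_\alpha)$ subordinate to such charts, and let the $f_i$ be the functions $\theta_\alpha q_{\alpha j}$. Then (3a) holds, and so does (3b), with $\chi$ the chirality operator. The smooth sections of any orbibundle have depth two along the $f_i$: the equations $\xi_i=f_i\xi$ have a unique solution near each point of each chart, and by uniqueness the local solutions are equivariant and glue.

If $T\in\End_{\cA}(\cHi)$, then $f_iT=\sum_k(T\xi_{ik})(\eta_{ik}|\cdot)$ is a smooth section of $\End E$. By depth two, so is $T$. The same argument applies to any $E'$. Strong regularity now follows from the pseudodifferential calculus, since $\abs{D}$ has scalar principal symbol.
\end{proof}

\begin{remark}\label{sharp}
Depth cannot be replaced by topological codimension. Let the circle act on $S^4\subset\bC^2\oplus\bR$ by scalar multiplication, and restrict the Dirac operator to invariant spinors, with $\cA$ the invariant smooth functions. Conditions (1), (2), (3a) and (3b) hold with $p=3$ and with a single $f_1$ that vanishes only at the two poles, and there to infinite order. Strong regularity follows as above, using powers of the invariants $z_j\bar z_k$. But the quotient is the spherical suspension of the two-sphere of curvature $4$. Its curvature is unbounded, so it is not a Riemannian orbifold.
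\end{remark}

\subsection{Reconstruction theorems}

Our main result is the converse of Proposition~\ref{easy}.

\begin{theorem}\label{main}
A spectral triple is an abstract orbifold spectral triple of dimension $p$ if and only if it is unitarily equivalent to an orbifold spectral triple of dimension $p$.
\end{theorem}

The proof rests on two propositions, which are established in Appendices~\ref{appA} and~\ref{appB}. In both, $(\cA,\cH,D)$ is an abstract orbifold spectral triple of dimension $p$.

\begin{proposition}\label{propY}
A bounded Borel function on $X$ that preserves $\cHi$ acts as an element of $\cA$. Moreover, some dense open subset $Y\subset X$ is an oriented Riemannian $p$-manifold, carrying a Hermitian bundle $E$ with a metric connection $\nabla$, such that:
\begin{enumerate}
\item $C_c^\infty(Y)\subset\cA\subset C^\infty(Y)$ and $C_c^\infty(Y,E)\subset\cHi\subset C^\infty(Y,E)$.
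\item $\mu|_Y=e^w\vol$ with $w$ smooth and bounded, $\cH=L^2(Y,E,\mu)$, and $D$ acts as a Dirac-type operator on $E$.
\item Call a tensor field on $Y$, with values in $\bC$, $E$ or $\End E$, \emph{tame} if all its values on gradients of elements of $\cA$ lie in $\cA$, $\cHi$ or $\End_{\cA}(\cHi)$ respectively. Tame tensors are bounded, and are stable under products, inner products, contractions and covariant derivatives. The volume form, the curvatures of $Y$ and $E$, and the tensors $dw$, $c$ and $D-c\circ\nabla$ are tame.
\item Every real tame vector field on $Y$ is complete.
\end{enumerate}
\end{proposition}

Let $F$ be the orthonormal frame bundle of $Y$, of dimension $n=p(p+1)/2$. Let $X_1,\dots,X_p$ be its standard horizontal vector fields, and $X_{p+1},\dots,X_n$ the vertical fields given by a basis of $\mathfrak{so}(p)$. The components of tame scalar tensors span a $\ast$-algebra $\cP_0$ of bounded functions on $F$. The components of tame $E$-valued tensors span a $\cP_0$-module $\cS_0$ of sections of the pullback of $E$. Let $\bar F$ be the spectrum of the uniform closure of $\cP_0$.

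\begin{proposition}\label{propF}
The space $\bar F$ is a closed $n$-manifold containing $F$ as a dense open subset, and the $X_i$ extend to a smooth parallelism of it. The group $O(p)$ acts smoothly on $\bar F$ with quotient $X$. The pullback of $E$ extends to a smooth equivariant Hermitian bundle $\bar E$ over $\bar F$. Finally, $\cP_0$ and $\cS_0$ are dense subspaces of $C^\infty(\bar F)$ and $C^\infty(\bar F,\bar E)$, with $O(p)$-invariants $\cA$ and $\cHi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{easy}, only the forward direction remains. The action of $O(p)$ on $\bar F$ is locally free, since its generators belong to a parallelism, and it is free on $F$. So $X=\bar F/O(p)$ is a closed effective $p$-orbifold. Declaring $X_1,\dots,X_p$ orthonormal gives it a Riemannian metric that extends the metric of $Y$. The component of the volume form is a continuous function $\bar F\to\{\pm1\}$ transforming by the determinant, so $X$ is oriented. The bundle $\bar E$ defines an orbibundle extending $E$, which we again denote by $E$.

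Averaging over $O(p)$ shows that $\cA$ is dense in $C^\infty(X)$ and $\cHi$ is dense in $C^\infty(X,E)$. The gradients of real elements of $\cA$ thus span the tangent space at each non-singular point, so the orbit of such a point under their flows is open. These flows preserve the dense set $Y$, by Proposition~\ref{propY}(4). Hence $Y$ contains every non-singular point. The one-form $dw$ is tame, so it is smooth on $X$. The singular set has codimension at least two and so disconnects no chart; therefore $w$ is smooth on $X$. After we multiply the metric of $E$ by $e^w$, we have $\cH=L^2(X,E)$.

The components of $\nabla$, $c$ and $D-c\circ\nabla$ preserve $\cS_0$, so they extend smoothly over $\bar F$. Thus $D|_{\cHi}$ is the restriction of a smooth symmetric Dirac-type operator $\tilde D$ on the orbifold. Both operators are essentially self-adjoint, so $D$ is the closure of $\tilde D$, and $\cHi=C^\infty(X,E)$. Every smooth function on $X$ now preserves $\cHi$, and so $\cA=C^\infty(X)$ by Proposition~\ref{propY}.
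\end{proof}

We turn to the almost-commutative case. The sections of an orbibundle need not form a projective module, so we replace the projectivity hypothesis of~\cite{Ca} by the existence of a complement.

\begin{corollary}\label{ac}
Let $(\cB,\cH,D)$ be an abstract orbifold spectral triple, with orbifold $X$ and orbibundle $E$. Let $\cA$ be a real unital $\ast$-subalgebra of $\End_{\cB}(\cHi)$. The following are equivalent:
\begin{enumerate}
\item $\cA$ is a direct summand of $\End_{\cB}(\cHi)$ as a module over the self-adjoint part of $\cB$, and $[[D,b],a]=0$ for all $a\in\cA$ and $b\in\cB$.
\item $\cA=C^\infty(X,A)$ for a sub-orbibundle $A\subset\End E$ of real unital $\ast$-algebras commuting with the Clifford action.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\End_{\cB}(\cHi)=C^\infty(X,\End E)$. Assume (1). Apply Proposition~\ref{easy} to the complexification of the real bundle $\End E$. It shows that a module projection onto $\cA$ is a smooth idempotent bundle map, whose range is a sub-orbibundle $A$ with $\cA=C^\infty(X,A)$. At non-singular points the fibres of $A$ are the values of $\cA$, so they are unital $\ast$-algebras commuting with $c$. By continuity, the same holds throughout each chart. Conversely, a sub-orbibundle has an orthogonal complement.
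\end{proof}

\section{Next steps}

Theorem~\ref{main} leaves two questions open.

The first concerns orbifolds with mirrors. Their singular sets have codimension one, so they cannot be reached by a condition of depth two. We do not know the right substitute.

The second is whether condition (3b) can be dropped in favour of Connes's absolute continuity, that is, the requirement that $\mu$ be given by the Dixmier trace. The example of Remark~\ref{sharp} does not rule this out, since its measure is weighted by the length of the orbits. Without either condition, orbit spaces of compact groups appear, and it would be interesting to know which other singular spaces do.

\appendix

\section{The manifold part}\label{appA}

Here we prove Proposition~\ref{propY}, together with the estimates needed in Appendix~\ref{appB}. Fix an abstract orbifold spectral triple, and let $U\subset X$ be the open set where some $f_i$ is non-zero. The symbol $\lesssim$ denotes an inequality up to a constant.

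\subsection{Preliminaries}

The measure $\mu$ has full support, since $\cA$ acts faithfully. Write $\abs{\xi}=(\xi|\xi)^{1/2}$, and let $E_x$ be the quotient of $\cHi$ by the vectors with $\abs{\xi}(x)=0$. By strong regularity, each $T\in\End_{\cA}(\cHi)$ is bounded and its adjoint is again an endomorphism. Replacing $\xi$ by $a\xi$, we see that an inequality $\norm{T\xi}\le C\norm{T'\xi}$ between endomorphisms holds pointwise on $X$. In particular, endomorphisms act on each $E_x$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The set $U$ is dense in $X$.
\item Let $s$ be a function on $U$ such that, for each $i$, some $f_i^ks$ is the restriction of an element of $\cA$. Then $s$ is the restriction of an element of $\cA$. The same holds for sections of $(E_x)_{x\in U}$ and $\cHi$.
\item For $T\in\End_{\cA}(\cHi)$, the fibrewise trace $\tr T$ extends from $U$ to an element of $\cA$. The rank $r=\tr\Id$ is locally constant and positive.
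\item A bounded Borel function preserving $\cHi$ acts as an element of $\cA$. Hence $\cA$ is closed under smooth functional calculus, and is a Fr\'echet algebra for the seminorms $\|\delta^k(a)\|$.
\item Let $\eta_1,\dots,\eta_l$ generate $\cHi$. There are $k_0,k_1\geq1$ such that, for all $\xi\in\cHi$,
\begin{equation}\label{sob}
\abs{\xi}^2\lesssim\norm{\xi}_{k_0}^2\sum_j\abs{\eta_j}^2\ \text{ pointwise},\qquad
\norm{\xi}\lesssim\sum_i\norm{f_i\xi}_{k_1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A smooth function of finitely many self-adjoint elements of $\cA$ lies in $\bigcap_k\dom\delta^k$, by regularity~\cite[\S2]{Con13}, and so preserves $\cHi$. If $U$ were not dense, some non-zero such function $h$ would satisfy $f_ih=0$ for all $i$. By the uniqueness in the definition of depth, $h\cHi=0$, which is absurd.

(2) For large $N$, the product of $s$ with every monomial of degree $N$ in the $f_i$ extends. Depth two lowers $N$ by one, and we conclude by induction.

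(3) By (3a), $E_x$ is finite-dimensional for $x\in U$, and $f_i\tr T=\sum_k(\eta_{ik}|T\xi_{ik})$. Now use (2). The function $r$ is continuous and integer-valued. The indicator of $\{r=0\}$ acts as zero, so this set is empty.

(4) If $h$ preserves $\cHi$, then $(\eta|h\xi)=h(\eta|\xi)$ almost everywhere. So $a=r^{-1}\tr h\in\cA$ equals $h$ almost everywhere on $U$. Thus $(h-a)\xi\in\cHi$ is killed by every $f_i$, and vanishes. Completeness follows because $\delta$ is closed.

(5) Apply the open mapping theorem to the surjection $\cA^l\to\cHi$ given by the generators. Apply it also to the injection $\xi\mapsto(f_i\xi)_i$, whose range is closed by depth two.
\end{proof}

By the closed graph theorem, the form $(\cdot|\cdot)$ is continuous. Its values span an ideal $I\subset\cA$, which contains $f_ir$ and hence $f_i$.

\subsection{Flows}

Put $\Gamma(a,b)=-\frac12\{[D,a],[D,b]\}$. By condition (1), this lies in $\cA$ and is a derivation in each variable. The next lemma applies to $T=[D,a]$ with $a$ real, and then $V=\Gamma(a,\cdot)$.

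\begin{lemma}\label{flow}
Let $T\in\End_{\cA}(\cHi)$ be skew-adjoint, and suppose that $Vb:=-\frac12\{T,[D,b]\}$ lies in $\cA$ for all $b\in\cA$. Put $B=-\frac12\{D,T\}$.
\begin{enumerate}
\item There is a real $q_V\in\cA$ with $\int(Vh+q_Vh)\,d\mu=0$ for all $h\in I$. The operator $L=B-\frac12q_V$ satisfies
\[
[L,b]=Vb,\qquad V(\xi|\eta)=(L\xi|\eta)+(\xi|L\eta).
\]
\item The operator $L$ generates a group $S_t$ on $\cHi$, bounded for every $\norm{\cdot}_k$. There is a flow $\phi_t$ on $X$, with generator $V$, such that
\[
S_taS_{-t}=a\circ\phi_t\in\cA,\qquad (S_t\xi|S_t\eta)=(\xi|\eta)\circ\phi_t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $B$ is skew-symmetric and $[B,b]=Vb$. For $h=(\xi|\eta)$, the element $\vartheta(h)=(B\xi|\eta)+(\xi|B\eta)-Vh$ therefore satisfies
\[
\int b\,\vartheta(h)\,d\mu=-\int V(bh)\,d\mu,\qquad b\in\cA .
\]
This identity shows that $\vartheta$ is a well-defined $\cA$-linear map $I\to\cA$. As $f_i\in I$ for all $i$, depth two shows that $\vartheta$ is multiplication by some $q_V\in\cA$. The assertions follow.

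(2) By strong regularity, $[D,B]=-\frac12[D^2,T]=-\frac12\{\abs{D},\delta(T)\}$ is bounded from $\norm{\cdot}_{k+1}$ to $\norm{\cdot}_k$. Hence $\abs{\operatorname{Re}\ip{L\xi,\xi}_k}\lesssim\norm{\xi}_k^2$ for all $k$. The same bounds hold uniformly for the compressions of $L$ by the spectral projections of $D$. The energy method then gives existence and uniqueness in $\cHi$ for $\dot\xi=L\xi$, with the stated bounds.

By (1), $(S_t\xi|S_t\eta)S_t\zeta$ solves the same equation. Hence $S_t(\xi|\eta)S_{-t}=(S_t\xi|S_t\eta)$, and conjugation by $S_t$ preserves $I$. The ideal $I$ acts non-degenerately, so its weak closure is $\cA''$. Thus conjugation by $S_t$ preserves $\cA''$, and so preserves $\cA$ by Lemma~\ref{basic}(4). It preserves spectra, so it is induced by a homeomorphism $\phi_t$ of $X$. Differentiating in $t$ identifies the generator.
\end{proof}

\subsection{Charts}

\begin{lemma}\label{chart}
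The set $U$ is an oriented Riemannian $p$-manifold with cometric $\Gamma$, and the $E_x$ form a smooth Hermitian bundle over it. Elements of $\cA$ and $\cHi$ are smooth on $U$, and include all smooth functions and sections with compact support in $U$. Moreover, there are identities on $U$ of the form
\begin{equation}\label{metric}
f_i\vol=\sum a_0\,da_1\wedge\dots\wedge da_p,\qquad f_i^2g=\sum a\,db\otimes db',
\end{equation}
where the sums are finite and all the functions lie in $\cA$.
\end{lemma}

\begin{proof}
Fix $x\in U$. The operators $[D,a](x)$, for $a$ real, form a Euclidean space $T_x^*$ acting on $E_x$ by Clifford multiplication. By (3b), $\chi(x)=c(\omega)$ for a non-zero complex $p$-vector $\omega$, and $c(v\wedge\omega)=0$ for all $v\in T_x^*$. Clifford multiplication on a non-zero module is injective on each exterior power. So $v\wedge\omega=0$ for all $v$, and $\dim T_x^*=p$.

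Choose real $y_1,\dots,y_p\in\cA$ giving a basis of $T_x^*$. Let $h_{jk}\in\cA$ be real and agree near $x$ with the inverse of the matrix $\Gamma(y_j,y_k)$. Put $\partial_j=\sum_kh_{jk}\Gamma(y_k,\cdot)$. Near $x$ we have
\begin{equation}\label{symbol}
[D,b]=\sum_j\partial_j(b)[D,y_j],\qquad \partial_jy_k=\delta_{jk},
\end{equation}
and Lemma~\ref{flow} applies to each $\partial_j$.

We claim that the $\partial_j$ commute near $x$. Let $B$ correspond to $\partial_i$ and put $Q=[D,B]$, so that $\norm{Q\xi}\lesssim\norm{\xi}_1$. The operator $[Q,b]=[D,\partial_ib]-[B,[D,b]]$ is an endomorphism. So, for real $b$,
\[
e^{-itb}Qe^{itb}=Q+it[Q,b],\qquad e^{-itb}De^{itb}=D+it[D,b].
\]
Letting $t\to\infty$ gives $\norm{[Q,b]\xi}\lesssim\norm{[D,b]\xi}$. Thus $[Q,b]$ vanishes at every point where $[D,b]$ does. By~\eqref{symbol}, at such a point near $x$ we have $[Q,b]=\sum_j([\partial_j,\partial_i]b)[D,y_j]$, so $[\partial_j,\partial_i]b$ vanishes there. Any $b$ can be made critical at a given point by subtracting a linear combination of the $y_k$, which $[\partial_j,\partial_i]$ kills. This proves the claim.

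The flows therefore define a local action $\phi_t$ of $\bR^p$ near $x$, which translates $y=(y_j)$. So a neighbourhood of $x$ is the product of a cube with a subset $Z$ of a fibre of $y$. We show that $Z$ is finite near $x$.

Choose $\eta$ with $\abs{\eta}(x)>0$. Let $b_0\in\cA$ be supported near $x$, and put $b=\int\psi(t)\,b_0\circ\phi_t\,dt$, where $\psi\geq0$ is a fixed bump function with small support. Since the $S_t$ are bounded, the flows act boundedly on $L^2(\mu)$ near $x$. Hence $\|\partial^\alpha b\|_{L^2(\mu)}\lesssim\norm{b_0}_{L^2(\mu)}$ for each $\alpha$. By~\eqref{symbol}, $D^k(b\eta)$ is a combination of fixed sections with coefficients $\partial^\alpha b$. So~\eqref{sob} gives
\[
\sup\abs{b}\lesssim\norm{b\eta}_{k_0}\lesssim\norm{b_0}_{L^2(\mu)}.
\]
Let $b_0$ approximate the indicator of a plaque, that is, of a smaller cube times one point of $Z$. We find that the plaques near $x$ have measure bounded below, so there are finitely many.

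Thus $y$ is a chart at $x$, in which all elements of $\cA$ are smooth. The statements about functions and sections follow from smooth functional calculus and the local constancy of $r$.

Since $\chi$ is a self-adjoint unitary, $\omega$ is a fixed constant times a real unit $p$-form. This orients $U$, and (3b) gives the first identity in~\eqref{metric}. For the second, note that $\omega_i=f_i\vol$ satisfies $\ip{\iota_v\omega_i,\iota_{v'}\omega_i}=f_i^2g(v,v')$. Expand the left-hand side using the first identity and $\Gamma(\cA,\cA)\subset\cA$.
\end{proof}

\subsection{Tame tensors}

Let $Y$ be the union of the images of $U$ under the group generated by all the flows of Lemma~\ref{flow}. By that lemma, $Y$ is a manifold, $E$ extends over it, and Proposition~\ref{propY}(1) holds.

We first consider tame tensors on $U$. Raising indices in~\eqref{metric}, we see that $f_i^2g^{-1}$ is a finite sum of tensors $a\,\nabla b\otimes\nabla b'$. By Lemma~\ref{basic}(2), contractions of tame tensors are therefore tame, and so is the volume form. By Lemma~\ref{basic}(3), the squared norm of any tame tensor lies in $\cA$, and so is bounded.

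In particular, $g(V,V')\in\cA$ for all smooth vector fields $V,V'$ with compact support in $Y$. So $g$ extends smoothly to $Y$, where it is inverse to $\Gamma$ by continuity. All tame tensors then extend smoothly to $Y$. For each gradient field $V$, Lemma~\ref{flow}(1) says that the distribution $\mu|_Y$ has smooth divergence $q_V$. Hence $\mu|_Y=e^w\vol$ with $w$ smooth, and $q_V=\dv_\mu V$.

The formula
\[
2\nabla^2a(\nabla b,\nabla b')=\Gamma(b,\Gamma(a,b'))+\Gamma(b',\Gamma(a,b))-\Gamma(a,\Gamma(b,b'))
\]
shows that Hessians are tame. It follows that the Levi-Civita derivative preserves tame tensors, and that the Riemann tensor is tame. So is $dw$, because $dw(\nabla a)=q_{\nabla a}-\tr\nabla^2a$.

Let $\nabla$ be the connection on $E$ for which $D^2-\nabla^*\nabla$ has order zero, the adjoint being taken with respect to $\mu$ (cf.~\cite[Proposition 2.5]{BGV}). Along a real gradient it is given by $\nabla_{\nabla a}=-\frac12[D^2,a]-\frac12q_{\nabla a}$, which is the operator $L$ of Lemma~\ref{flow}. Thus $\nabla$ is metric and preserves tame tensors. Consequently its curvature, $D-c\circ\nabla$ and $D^2-\nabla^*\nabla$ are all tame. This proves Proposition~\ref{propY}(3).

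Finally, if $V$ is a real tame vector field, Lemma~\ref{flow} applies to $T=c(V)$, and the resulting flow preserves $Y$. This proves Proposition~\ref{propY}(4).

\subsection{Integration by parts}

Let $d$ be the path distance on $Y$, infinite between different components. Call a function on $Y$ \emph{Lipschitz} if it is bounded and locally Lipschitz with bounded gradient, and extend it by zero to $X$.

\begin{lemma}\label{parts}
Let $h$ be a Lipschitz function on $Y$.
\begin{enumerate}
\item $\int_Y\dv_\mu(hV)\,d\mu=0$ for every tame vector field $V$.
\item $\cH=L^2(Y,E,\mu)$, and $h$ preserves $\dom D$, with $[D,h]=c(dh)$. The group $e^{itD}$ has propagation speed at most one for $d$.
\item For $\xi\in\cHi$ and $k\geq1$,
\begin{equation}\label{energy}
\|\nabla^k\xi\|^2=\|D^k\xi\|^2+O_k(\norm{\xi}_k\norm{\xi}_{k-1}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $V$ real. It is complete and bounded, its divergence is bounded, and $\mu$ is finite. So we may differentiate the constant $\int_Y\phi_t^*(h\mu)$ at $t=0$.

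(2) For $\xi,\eta\in\cHi$, the function $(D(h\xi)|\eta)-(h\xi|D\eta)$ on $Y$ equals $\dv_\mu(hV)$, where $V$ is the tame vector field $b\mapsto(c(d\bar b)\xi|\eta)$. By (1), $h\xi\in\dom D$, with the expected derivative. Since $\cHi$ is a core, $h$ preserves $\dom D$.

Taking $h=1$ shows that the indicator of $Y$ commutes with $D$. By Lemma~\ref{basic}(4) it acts as an element of $\cA$, which must be $1$ because $Y$ is dense. Hence $\cH=L^2(Y,E,\mu)$. Finite propagation follows from the estimate $\|e^{sh}e^{itD}e^{-sh}\|\le e^{\abs{st}}$, valid when $h$ is real and $\abs{dh}\le1$, applied to truncated distance functions.

(3) By (1), we may integrate by parts freely among tame tensors. Commuting covariant derivatives, or replacing $\nabla^*\nabla$ by $D^2$, produces only terms of lower order with tame coefficients. Now argue by induction on $k$.
\end{proof}

\subsection{Vanishing order}

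\begin{lemma}\label{local}
For $x\in Y$ and $0<s\le1$, there is a unit vector $\xi\in\cHi$ supported in the ball $B(x,s)$ such that $\norm{\xi}_k\le C_ks^{-k(k_0+1)}$ for all $k$, with $C_k$ independent of $x$ and $s$. Moreover, $w$ is bounded.
\end{lemma}

\begin{proof}
Put $\nu(s)=\sum_j\int_{B(x,s)}\abs{\eta_j}^2d\mu$. Let $h$ be a cut-off function equal to $1$ on $B(x,s/2)$ and to $0$ off $B(x,3s/4)$, with $\abs{dh}\le4/s$. For some $j$, we have
\[
\norm{h\eta_j}^2\gtrsim\nu(s/2),\qquad \norm{D(h\eta_j)}^2\lesssim s^{-2}\nu(s).
\]
Fix a Schwartz function $\psi$ with $\psi(0)=1$ and with Fourier transform supported in $[-1,1]$. Put $\lambda=Cs^{-1}(\nu(s)/\nu(s/2))^{1/2}$, with $C$ a large constant. Then $\psi(D/\lambda)h\eta_j$ has norm at least $\frac12\norm{h\eta_j}$, and is supported in $B(x,s)$ by finite propagation. Its normalisation $\xi$ satisfies $\norm{\xi}_k\lesssim\lambda^k$.

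The first inequality in~\eqref{sob} now gives $1\lesssim\lambda^{2k_0}\nu(s)$. In terms of $\beta(s)=s^{-2k_0}\nu(s)$, this reads
\[
\beta(s/2)\le C'\beta(s)^{1+1/k_0},
\]
with $C'$ independent of $x$ and $s$. If $\beta(s)$ were smaller than a suitable constant, then $\beta(2^{-j}s)$ would decay doubly exponentially in $j$. This is impossible, because $\nu(\epsilon)$ is comparable to $\epsilon^p$ as $\epsilon\to0$ at the manifold point $x$. Hence $\nu(s)\gtrsim s^{2k_0}$ uniformly, and $\lambda\lesssim s^{-k_0-1}$.

Since $\mu$ is finite, this lower bound also shows that $Y$ is totally bounded. So $Y$ has finitely many components, each of finite diameter. As $dw$ is bounded, so is $w$.
\end{proof}

This completes the proof of Proposition~\ref{propY}. Taking $h=e^{-w}$ in Lemma~\ref{parts}(1), we also obtain
\begin{equation}\label{noflux}
\int_Y\dv V\,d\vol=0\qquad\text{for every tame vector field $V$.}
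\end{equation}

\begin{lemma}\label{order}
There is no sequence $x_l\in Y$ such that $\abs{\nabla^jf_i}(x_l)\to0$ for all $i$ and all $j\geq0$.
\end{lemma}

\begin{proof}
Suppose there is one. All derivatives of the $f_i$ are bounded. So, for each $M$ and each $j\le k_1$, repeated integration along paths gives
\[
\sup_{B(x_l,s)}\abs{\nabla^jf_i}\le C_Ms^M+o(1)\qquad(l\to\infty).
\]
Insert the vector of Lemma~\ref{local} into the second inequality of~\eqref{sob}, use~\eqref{energy}, and let $l\to\infty$. We obtain $1\lesssim C_Ms^{M-k_1(k_0+1)}$, which is false for $M$ large and $s$ small.
\end{proof}

\section{The frame bundle}\label{appB}

Here we prove Proposition~\ref{propF}. The algebra $\cP_0$ is stable under $O(p)$ and under the $X_i$. It contains the coefficients of the brackets $[X_i,X_j]$, since these are constants or components of curvature. The module $\cS_0$ is stable under $O(p)$ and the $\nabla_{X_i}$, and its inner products lie in $\cP_0$. Let $\cP$ be the algebra of smooth functions of finitely many real elements of $\cP_0$, and put $\cS=\cP\cS_0$. Thus $\cP$ is a dense subalgebra of $C(\bar F)$ that contains cut-off functions.

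By the invariant theory of $O(p)$, the average of a component of a tensor is a linear combination of its complete contractions. Hence the invariants in $\cP_0$ and $\cS_0$ are $\cA$ and $\cHi$, and $\bar F/O(p)=X$. Smooth tensors with compact support in $Y$ are tame, so $F$ is the preimage of $Y$, and is open and dense in $\bar F$.

We give $F$ the metric in which the $X_i$ are orthonormal. Its volume is finite and is preserved by each $X_i$. Moreover,
\begin{equation}\label{nofluxF}
\int_FX_iG=0,\qquad G\in\cP .
\end{equation}
For vertical $X_i$ this is clear. For horizontal $X_i$ and $G\in\cP_0$, the average of $X_iG$ over $O(p)$ is the divergence of a tame vector field, so~\eqref{noflux} applies. The general case follows by approximating smooth functions by polynomials in $C^1$.

From now on we fix a point $u\in\bar F$.

\subsection{Coordinates}

\begin{lemma}\label{coords}
There are real $y_1,\dots,y_n\in\cP_0$ that vanish at $u$ and satisfy $\det(X_iy_j)(u)\neq0$.
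\end{lemma}

\begin{proof}
Call $G\in\cP_0$ \emph{flat} if $G$ and all its iterated derivatives by the $X_i$ vanish at $u$. If $G$ is not flat, its non-zero derivatives of lowest order at $u$ form a symmetric tensor, that is, a homogeneous polynomial. These polynomials multiply when the functions do. So the flat functions form a prime ideal.

By Lemma~\ref{order}, some $f_i$ is not flat. By~\eqref{metric}, there are then $a_1,\dots,a_p\in\cA$ such that the matrix $b=(X_ia_j)_{i,j\le p}$ has non-flat determinant $J$.

Let $\mathfrak k\subset\cP_0$ be the ideal generated by all determinants $\det(X_iG_j)_{i,j\le n}$ with $G_j\in\cP_0$. It is stable under the $X_i$, because the coefficients of the brackets lie in $\cP_0$. Consider a tangent vector $Z$ to $F$, with horizontal part $v\in\bR^p$ and vertical part $\varpi\in\mathfrak{so}(p)$. Then
\[
Za_j=\sum_iv_ib_{ij},\qquad Zb=\sum_lv_lX_lb+\varpi^{T}b .
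\]
By Cramer's rule, $J^2v$ and $J^2\varpi$ are $\cP_0$-linear combinations of the $Za_j$ and the $Zb_{ij}$. The Cauchy--Binet formula now gives $J^{2n}\in\mathfrak k$.

So $\mathfrak k$ contains a function that is not flat. Being stable under the $X_i$, it contains one that is non-zero at $u$. Hence some generator of $\mathfrak k$ is non-zero at $u$. By multilinearity we may take its $G_j$ real, and we subtract their values at $u$.
\end{proof}

Near $u$, the map $y=(y_j)$ is a local diffeomorphism from $F$ to $\bR^n$. The coordinate fields $\partial_j$ are there $\cP$-linear combinations of the $X_i$, and conversely. For a unit vector $\theta\in\bR^n$, we write $\nabla_\theta$ for differentiation of functions or sections along $\sum\theta_j\partial_j$.

\subsection{Sheets}

\begin{lemma}\label{sheets}
There are a neighbourhood $W$ of $u$, a ball $\Omega\subset\bR^n$ centred at $0$, an integer $N\geq1$, and measures $m_z$ on $W$ for $z\in\Omega$, such that:
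\begin{enumerate}
\item $y\colon W\to\Omega$ is proper and $y^{-1}(0)=\{u\}$.
\item Each $m_z$ is a sum of $N$ Dirac masses, not necessarily distinct, and has support $y^{-1}(z)$. For almost every $z$, it is the counting measure of $F\cap y^{-1}(z)$.
\item For $G\in\cP$, the function $y_*G(z)=\int G\,dm_z$ is smooth, and $\partial_jy_*G=y_*\partial_jG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be a small open neighbourhood of $u$, and let $G\in\cP$ have compact support in $W_0$. Since $\partial_j$ preserves the measure $\abs{dy}$, equation~\eqref{nofluxF} gives $\int_F\partial_jG\abs{dy}=0$. Put $y_*G(z)=\sum_{v\in F,\,y(v)=z}G(v)$, which is an integrable function of $z$. Replacing $G$ by $G\psi(y)$, with $\psi$ a test function, shows that $\partial_jy_*G=y_*\partial_jG$ as distributions. All derivatives of $y_*G$ are thus integrable, and $y_*G$ has a smooth representative.

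Evaluating this representative at $z$ gives a positive functional, hence a Radon measure $m_z$ on $W_0$. It is supported in $y^{-1}(z)$ and depends vaguely continuously on $z$. It is a vague limit of counting measures, so it is a locally finite sum of Dirac masses.

If $v\in F\cap W_0$, the local inverse of $y$ at $v$ shows that $m_{y(v)}(\{v\})\geq1$. By density and upper semicontinuity, the same holds for all $v\in W_0$. In particular, the fibres of $y$ in $W_0$ are discrete.

Choose a compact neighbourhood $W_1\subset W_0$ of $u$ that meets $y^{-1}(0)$ only at $u$. Choose $\Omega$ disjoint from the image of the boundary of $W_1$, and put $W=W_1\cap y^{-1}(\Omega)$. The mass $m_z(W)$ is a continuous integer-valued function of $z\in\Omega$, and so is a constant $N$.
\end{proof}

We record three estimates. Put $W_\rho=\{v\in W:\abs{y(v)}\le\rho\}$, where $\rho>0$ is small.

\emph{Taylor's formula.} Let $s$ lie in $\cP$ or $\cS$, and suppose that $|\nabla_\theta^ks|(u)=0$ for $k<M$. Then
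\begin{equation}\label{taylor}
\abs{s}(v)\le\sqrt N\,\frac{\rho^M}{M!}\sup_{W_\rho}|\nabla_\theta^Ms|\qquad\text{whenever } y(v)=\rho\theta .
\end{equation}
Indeed, the norms $\sigma_k(t)=\|\nabla_\theta^ks\|_{L^2(m_{t\theta})}$ vanish at $t=0$ for $k<M$, and $(\sigma_k^2)'\le2\sigma_k\sigma_{k+1}$ by Lemma~\ref{sheets}(3).

\emph{Vertical directions.} For $v\in F$ near $u$, the map $k\mapsto y(vk)$ on $O(p)$ has uniformly bounded second derivatives, and its differential at the identity is uniformly injective. So there is $\epsilon_0>0$ such that
\begin{equation}\label{vert}
\abs{y(vk)-y(v)}\gtrsim d(k,1)\qquad\text{whenever } d(k,1)\le\epsilon_0 .
\end{equation}
Cover $O(p)$ by finitely many sets of diameter less than $\epsilon_0$. It follows that every fibre of $F\to Y$ meets $W_\rho$ in a set of measure $O(\rho^{n-p})$.

\emph{A Sobolev inequality.} For $\zeta\in\cHi$ and $j\geq0$,
\begin{equation}\label{sobF}
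\sup_{W_\rho}|\nabla^j\zeta|\le C\rho^{-p/2}\sum_{i=0}^n\rho^i\|\nabla^{j+i}\zeta\|,
\end{equation}
with $C$ independent of $j$, $\rho$ and $\zeta$. To see this, note that every $G\geq0$ in $\cP$ with compact support in $W$ satisfies
\[
\sup G\le\sup y_*G\le\int_F\abs{\partial_1\cdots\partial_nG}\abs{dy}.
\]
Apply this to $G=\psi(y/\rho)|\nabla^j\zeta|^2$ on $W$, with $\psi$ a fixed cut-off, and integrate first along the fibres of $F\to Y$.

\subsection{Uniqueness of the sheet}

Let $\bar E_u$ be the quotient of $\cS$ by the sections with $\abs{s}(u)=0$. Gram determinants are continuous on $\bar F$, so $\dim\bar E_u\le r$, where $r$ is the rank of $E$ near $u$.

\begin{lemma}\label{one}
We have $N=1$ and $\dim\bar E_u=r$.
\end{lemma}

\begin{proof}
Below, $C$ and the $\epsilon_j$ are positive constants that do not depend on the parameters $L$, $M$ and $\rho$. We shall choose first $L$ large, then $M$ large, and then $\rho$ small.

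\emph{Step 1: a smooth ball of size $\rho$.} By Lemma~\ref{order}, some $f_i$ vanishes to a finite order $\ell\geq0$ at $u$. By~\eqref{taylor}, $f_i=P(y)+O(\abs{y}^{\ell+1})$ on $W$, where $P$ is a non-zero homogeneous polynomial of degree $\ell$. Fix a unit vector $\theta$ with $P(\theta)\neq0$. For small $\rho$, the preimage in $W$ of the ball of radius $\epsilon_1\rho$ about $\rho\theta$ lies in $\{f_i\neq0\}\subset F$. Over this ball, $y$ is a proper local diffeomorphism, so it has exactly $N$ sheets.

Let $v\in W$ be a point with $y(v)=\rho\theta$, and let $x\in Y$ be its base point. The sheet through $v$ contains the ball of radius $\epsilon_2\rho$ about $v$ as a relatively compact subset, and this ball has volume $\gtrsim\rho^n$. By the remark after~\eqref{vert}, its projection $B(x,\epsilon_2\rho)$ is relatively compact in $Y$ and has volume $\gtrsim\rho^p$.

We now use a theorem of Cheeger, Gromov and Taylor~\cite[\S4]{CGT}. It says that if a relatively compact ball $B(x,s)$ has sectional curvature at most $s^{-2}$ in absolute value, and volume at least $\epsilon s^p$, then the injectivity radius at $x$ is at least $s$ times a positive constant depending only on $p$ and $\epsilon$. So normal coordinates exist on $B(x,\epsilon_3\rho)$. All derivatives of the curvatures of $Y$ and $E$ are bounded. In these coordinates and the radial gauge, the metric and the connection therefore have uniformly bounded derivatives of every order.

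\emph{Step 2: band-limited sections.} Let $\xi_0\in C_c^\infty(B(x,\epsilon_3\rho),E)$ be a rescaled bump section, with $|\nabla^j\xi_0|\le C_j\rho^{-j}$. Then $\norm{\xi_0}_k\lesssim\rho^{p/2-k}$ for each $k$. Put $\lambda=L/\rho$, and let $\xi=1_{[-\lambda,\lambda]}(D)\xi_0\in\cHi$. We have
\[
\norm{\xi-\xi_0}_k\lesssim\lambda^{-1}\norm{\xi_0}_{k+1}\lesssim L^{-1}\rho^{p/2-k}.
\]
By~\eqref{energy} and~\eqref{sobF}, it follows that
\begin{equation}\label{close}
\abs{\xi-\xi_0}+\rho\abs{\nabla(\xi-\xi_0)}\le C/L\qquad\text{on } W_\rho .
\end{equation}

On the other hand, the leading constant in~\eqref{energy} is $1$. So, for each fixed $k$, we have $\|\nabla^k\xi\|\le2\lambda^k\norm{\xi_0}$ once $\rho$ is small. Hence~\eqref{sobF} gives $|\nabla^j\xi|\le CL^n\lambda^j$ on $W_\rho$ for all $j\le M+1$, once $\rho$ is small in terms of $L$ and $M$.

Expand $\nabla_\theta^M$ in the $X_i$. Any term in which a coefficient is differentiated, or in which a vertical field occurs, involves fewer covariant derivatives than the leading term. It is smaller by a factor $1/\lambda$, up to a constant depending on $M$. Therefore, for small $\rho$,
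\begin{equation}\label{entire}
\frac{\rho^M}{M!}\sup_{W_\rho}|\nabla_\theta^Ms|\le\kappa:=CL^{2n+1}\frac{(CL)^M}{M!}
\end{equation}
whenever $s$ is $\xi$, $\abs{\xi}^2$ or $\rho X_i\abs{\xi}^2$ with $i\le p$. For fixed $L$, we have $\kappa\to0$ as $M\to\infty$.

\emph{Step 3: $N=1$.} Suppose that $v'\neq v$ is a second point of $W$ with $y(v')=\rho\theta$, and let $x'$ be its base point. We claim that $\xi_0$ can be chosen so that one of the functions $G_0=\abs{\xi_0}^2$ or $G_0=\rho X_i\abs{\xi_0}^2$ satisfies $\abs{G_0(v)-G_0(v')}\geq\epsilon_4$.

Fix a small $\epsilon_5$. If $d(x,x')\geq\epsilon_5\rho$, take $\xi_0$ of norm one at $x$ and supported in $B(x,\epsilon_5\rho)$.

Otherwise, write $v'=v''k$, where $v''$ is the parallel transport of $v$ along the segment from $x$ to $x'$, and $k\in O(p)$. Then $\abs{y(v')-y(v'')}\lesssim\epsilon_5\rho$. If $d(k,1)\le\epsilon_0$, then~\eqref{vert} gives $d(k,1)\lesssim\epsilon_5\rho$. For small $\epsilon_5$ this puts $v'$ in the sheet of $v$, which forces $v'=v$. So $d(k,1)>\epsilon_0$. Take $\xi_0$ with $\abs{\xi_0}^2=1+t/\rho$ on $B(x,\epsilon_5\rho)$, where $t$ is one of the normal coordinates. For a suitable choice of $t$, the components of its gradient in the frames $v$ and $v'$ differ by a definite amount. This proves the claim.

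Let $G$ be the corresponding function of $\xi$. By~\eqref{close}, $\abs{G(v)-G(v')}\geq\epsilon_4/2$ once $L$ is large. Now subtract from $G$ its Taylor polynomial of degree $M-1$ at $u$ in the variable $\ip{y,\theta}$. This polynomial takes the same value at $v$ and $v'$. So~\eqref{taylor} and~\eqref{entire} give $\abs{G(v)-G(v')}\le2\sqrt N\kappa$. For large $M$ this is a contradiction. Hence $N=1$.

\emph{Step 4: the fibre.} Suppose that $s_1,\dots,s_q\in\cS$ give an orthonormal basis of $\bar E_u$, with $q<r$. Choose $\xi_0$ so that $\xi_0(x)$ is a unit vector orthogonal to all the $s_j(v)$.

Solving recursively for their coefficients, we find polynomials $P_j$ in $\ip{y,\theta}$, of degree less than $M$, such that $s=\xi-\sum_jP_js_j$ satisfies $|\nabla_\theta^ks|(u)=0$ for $k<M$. The $k$-th coefficient of $P_j$ is $O(\lambda^k)$, with a constant depending on $L$ and $M$. Since $\deg P_j<M$, it follows that $\nabla_\theta^M(P_js_j)=O(\lambda^{M-1})$ on $W_\rho$. By~\eqref{taylor} and~\eqref{entire},
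\[
\abs{s}(v)\le\kappa+o(1)\qquad(\rho\to0).
\]
But the inner product of $s(v)$ with $\xi_0(x)$ shows that $\abs{s}(v)\geq1-C/L$, by~\eqref{close}. This is a contradiction, so $\dim\bar E_u=r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propF}]
By Lemmas~\ref{sheets} and~\ref{one}, $y\colon W\to\Omega$ is a homeomorphism, and each $G\in\cP$ equals $(y_*G)\circ y$ on $W$, so is smooth in this chart. These charts therefore make $\bar F$ a closed manifold. By Lemma~\ref{coords}, the $X_i$ are smooth and everywhere linearly independent.

By compactness, finitely many elements of $\cP_0$ embed $\bar F$ in a Euclidean space. So $\cP_0$ is dense in $C^\infty(\bar F)$. We may choose these elements to span a representation of $O(p)$, and so the action is smooth.

By Lemma~\ref{one}, near each point some $r$ elements of $\cS_0$ have invertible Gram matrix. By Cramer's rule, every element of $\cS_0$ is locally a combination of them with smooth coefficients. The spaces $\bar E_u$ thus form a smooth equivariant Hermitian bundle. Finitely many elements of $\cS_0$ span all its fibres, so $\cS_0$ is dense in its smooth sections.
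\end{proof}

\begin{thebibliography}{99}

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer-Verlag, Berlin, 2004.

\bibitem{Ca} B.~\'Ca\'ci\'c, \emph{A reconstruction theorem for almost-commutative spectral triples}, Lett. Math. Phys. \textbf{100} (2012), 181--202; arXiv:1101.5908.

\bibitem{Car} G.~Carron, \emph{In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et cons\'equences}, Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992), Soc. Math. France, Paris, 1996, 205--232.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Con96} A.~Connes, \emph{Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. \textbf{182} (1996), 155--176.

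\bibitem{Con13} A.~Connes, \emph{On the spectral characterization of manifolds}, J. Noncommut. Geom. \textbf{7} (2013), 1--82.

\bibitem{Fuk} K.~Fukaya, \emph{A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters}, J. Differential Geom. \textbf{28} (1988), 1--21.

\bibitem{Har} A.~J.~Harju, \emph{Spectral triples on proper \'etale groupoids}, J. Noncommut. Geom. \textbf{10} (2016).

\bibitem{LT} A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem{Mal} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, London, 1966.

\bibitem{Poe} V.~Po\'enaru, \emph{Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. 510, Springer-Verlag, Berlin, 1976.

\bibitem{RV06} A.~Rennie and J.~C.~V\'arilly, \emph{Reconstruction of manifolds in noncommutative geometry}, arXiv:math/0610418.

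\bibitem{RV08} A.~Rennie and J.~C.~V\'arilly, \emph{Orbifolds are not commutative geometries}, J. Aust. Math. Soc. \textbf{84} (2008), 109--116.

\end{thebibliography}

\end{document}
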